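# Boundary fields in the two-matrix model with arbitrary polygon weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Ising model in a boundary magnetic field $h$ on random disks built from polygons of bounded degree with arbitrary non-negative weights. At the Ising critical point we prove that the boundary susceptibility is finite for all these discretizations, as conjectured by Carroll, Ortiz and Taylor, and that the boundary free energy has an $|h|^3$ singularity. For boundary length $\ell$ we compute the disk amplitude throughout the window $h\sim\ell^{-1/3}$, where the flow from free to fixed boundary conditions takes place. It is a universal integral of Airy type. In the ordered phase we show that there is no spontaneous boundary magnetization. There the magnetization grows as $|h|^{1/2}$ on triangulations, while every other discretization has a phase transition at a nonzero field.

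## 1 Introduction

A magnetic field on the boundary of the critical Ising model drives a renormalization group (RG) flow from free to fixed boundary conditions. In flat space the boundary magnetization is known at all temperatures [1], and the continuum disk partition function is known along the whole flow [2]. Less is known on a random lattice, where the model becomes a two-matrix integral [3].

Carroll, Ortiz and Taylor [4] treated triangulations at the critical temperature. They derived a quartic equation for the disk amplitude and showed that any fixed $h\neq0$ gives the continuum amplitude of a fixed boundary, with a unit of length that jumps at $h=0$. They also found a finite boundary susceptibility, and conjectured that it is finite in every discretization.

Atkin and Wheater [5] compared the two ends of the flow with Liouville theory. Atkin and Zohren [6] extended the picture to higher potentials and multicritical points by a saddle point method, and our starting formula (11) is in substance theirs. These works take the continuum limit at fixed $h$, which gives only the endpoints of the flow. Related work covers the $O(1)$ model, which is the cubic model at $h=0$ [7], anisotropic boundary flows in the $O(n)$ model [8], Dobrushin boundaries on triangulations [9], and alternating or mixed boundaries for general potentials [10].

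In this paper we allow arbitrary non-negative polygon weights of bounded degree. We show that a critical model is of one of three types, which we call disordered, Ising and ordered. For each type we find the boundary free energy $f(h)$ and the exponent $\theta$ in the amplitude $Z_\ell\sim Ce^{\ell f}\ell^{-\theta}$:

| type | $f(h)-f(0)$ | $\theta$ |
|---|---|---|
| disordered | analytic for all real $h$ | $5/2$ |
| Ising | $\frac12\chi h^2-A\lvert h\rvert^3+O(h^4)$ | $7/3$ |
| ordered, triangles only | $A\lvert h\rvert^{3/2}+O(h^2)$ | $5/3$ at $h=0$, otherwise $5/2$ |
| ordered, all other weights | analytic for $\lvert h\rvert<h_c$ | $3/2$ for $\lvert h\rvert<h_c$, $5/3$ at $\pm h_c$, $5/2$ for large $\lvert h\rvert$ |

Here $\chi$, $A$ and $h_c$ are finite and positive. The second row proves the conjecture of [4] for this class of lattices. Our main result at the Ising point is the crossover formula (24), which interpolates between the free and fixed amplitudes. To our knowledge it is new even for triangulations.

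Section 2 defines the model, and Section 3 solves the loop equations. Section 4 classifies the critical points. Section 5 gives the magnetization for the disordered and Ising types, and Section 6 takes the continuum limit with a scaled field. Section 7 treats the ordered phase, and Section 8 discusses the results.

## 2 The model

Let $U$ and $V$ be $N\times N$ hermitian matrices with weight $e^{-NS}$, where

$$S={\rm Tr}\Big[\tfrac12(U^2+V^2)-cUV-\sum_{j=3}^{d+1}\frac{g_j}{j}(U^j+V^j)\Big]. \tag{1}$$

We take $0<c<1$, $g_j\ge0$ and $g_{d+1}>0$. Triangulations are the case $d=2$.

For a word $w$ in $U$ and $V$, let $\langle w\rangle$ be the planar expectation value of $N^{-1}{\rm Tr}\,w$. It is a sum over planar maps whose boundary sides carry the letters of $w$. Each inner $j$-gon carries a spin and a weight $g_j$. An edge has weight $1/(1-c^2)$ if the spins on its two sides agree, and $c/(1-c^2)$ otherwise. The boundary may touch itself, and the area is summed over. We assume that these sums converge, also with a marked vertex.

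The amplitudes in a boundary field are

$$Z_\ell(h)=\langle Q^\ell\rangle,\qquad G(z)=\sum_{\ell\ge0}\frac{Z_\ell(h)}{z^{\ell+1}},\qquad Q=aU+bV,\quad a=e^h,\quad b=e^{-h}. \tag{2}$$

They are even in $h$. Put $\nu=2$ if only even polygons occur and $\nu=1$ otherwise. Limits $\ell\to\infty$ are taken along multiples of $\nu$. We will find

$$Z_\ell(h)\sim C\,z_c(h)^\ell\,\ell^{-\theta},\qquad f(h)=\log z_c(h),\qquad z_*=z_c(0). \tag{3}$$

Since $\log Z_\ell$ is convex in $h$, the boundary magnetization converges to $f'(h)$ wherever this derivative exists. In the notation of [4], $q_c=1/z_c$.

We express everything through the amplitude for a fixed boundary:

$$W(x)=\sum_{\ell\ge0}\frac{\langle U^\ell\rangle}{x^{\ell+1}},\qquad Y(x)=\frac{x-P(x)-W(x)}{c},\qquad P(x)=\sum_jg_jx^{j-1}. \tag{4}$$

Expand in $c$, regarding $cUV$ as a two-sided face. The $U$-edges connected to a fixed boundary then form an ordinary map, whose faces are either up-spin polygons or holes. Summing over the contents of the holes shows that $W$ is the disk function of ordinary maps with face weights $q_j\ge g_j$.

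The one-cut lemma [11, Section 6] applies to such weights. It states that $W$ is the Cauchy transform of a continuous density on an interval $[\gamma_-,\gamma]$ with $|\gamma_-|\le\gamma$. The density is positive inside the interval and vanishes at its ends. Inside the interval,

$$W(x+i0)+W(x-i0)=x-\sum_jq_jx^{j-1}.$$

Changing one boundary letter changes a weight by at most a factor $1/c$, so all our generating functions converge for large arguments.

We show in Section 3 that $W$ is algebraic. It is therefore continuous up to both sides of the cut. By monotone convergence at $\gamma$, and then absolute convergence at $\gamma_-$, the last equation holds at both endpoints. There it gives $cY=W+\sum_j(q_j-g_j)x^{j-1}$. Since $W(\gamma_-)<0<W(\gamma)$, we obtain

$$Y(\gamma)>0,\qquad Y(\gamma_-)<Y(\gamma),\qquad {\rm Im}\,Y(x\pm i0)\ne0\quad(\gamma_-<x<\gamma). \tag{5}$$

We call the model *critical* if the Puiseux expansion of $Y$ at $\gamma$ has the form

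$$Y(\gamma+s)=y_0+y_1s-\epsilon(s),\qquad\epsilon(s)\sim\kappa s^\alpha,\qquad1<\alpha<2. \tag{6}$$

We assume this from Section 4 on. It includes pure gravity, $\alpha=3/2$, and the critical Ising model, $\alpha=4/3$. The function $Y$ is concave on $(\gamma,\infty)$, so $\kappa>0$.

## 3 Loop equations and the disk amplitude

### 3.1 Solution of the loop equations

For the moment let $a\ge0$ and $b>0$ be arbitrary. Removing a boundary edge gives

$$\big\langle(U-P(U)-cV)\,w\big\rangle=\sum_{w=w_1Uw_2}\langle w_1\rangle\langle w_2\rangle. \tag{7}$$

Take $w=(x-U)^{-1}(z-Q)^{-1}$ and put $K(x,z)=\langle w\rangle$. Write $\equiv$ for equality up to a polynomial in $x$. Equation (7) and the identity $bV=Q-aU$ give

$$(x-P)K-c\langle Vw\rangle\equiv(W+aG)K,\qquad b\langle Vw\rangle=(z-ax)K-W+aG.$$

Define

$$\zeta=z+\frac{ab}{c}\,G(z),\qquad\varphi(x)=ax+bY(x). \tag{8}$$

Eliminating $\langle Vw\rangle$ yields $(\zeta-\varphi)K\equiv W$. Since also $W\equiv\frac cb(\zeta-\varphi)$, the product

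$$\Pi(x,z)=\big(\zeta-\varphi(x)\big)\Big(1-\frac bcK(x,z)\Big) \tag{9}$$

is a polynomial in $x$, of degree $d$.

First take $(a,b)=(0,1)$. Rename $z$ as $y$, and write $H$ and $\Pi_0$ for $K$ and $\Pi$ in this case. The series

$$E(x,y)=\big(x-Y(y)\big)\Pi_0(x,y)=\big(x-Y(y)\big)\big(y-Y(x)\big)\big(1-H(x,y)/c\big) \tag{10}$$

is symmetric and has no negative powers of $x$, so it is a polynomial. It vanishes at $y=Y(x)$, and hence $W$ is algebraic. This is the usual spectral curve [12].

Now return to $a=e^h$, $b=e^{-h}$. For large $\zeta$ the equation $\varphi(x)=\zeta$ has exactly $d$ solutions $x_i(\zeta)$ in the cut plane. They are all large, so $K$ converges there and they are the zeros of $\Pi$. Comparing the two leading coefficients in (9) gives

$$G(z)=F(\zeta):=\frac cb\Big(\sum_{i=1}^dx_i(\zeta)-\sigma\Big),\qquad z=\zeta-\frac{F(\zeta)}{c}. \tag{11}$$

Here $\sigma=-g_d/g_{d+1}$ for $d\ge3$, and $\sigma=(1+ca/b)/g_3$ for $d=2$. The same sum over sheets appears in [6] as the resolvent of an auxiliary matrix.

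The relation $F=G(\zeta-F/c)$ shows that $F$ is even in $h$ and is a series in $1/\zeta$ with non-negative coefficients.

Put $\zeta_1=\varphi(\gamma)>0$. By (5), no solution $x_i$ can reach the cut while $\zeta$ is real and larger than $\zeta_1$. So $F$ is analytic on $(\zeta_1,\infty)$. By Pringsheim's theorem its series converges there, which gives $F'<0$ and $dz/d\zeta>1$. It follows that $G$ is analytic on the corresponding interval of $z$. Its dominant singularity therefore satisfies

$$z_c\le z(\zeta_1). \tag{12}$$

### 3.2 Long boundaries

To extract (3) we must exclude other singularities on the circle $|z|=z_c$. Decomposing a planar diagram into connected parts gives [13]

$$zG=C(G),\qquad C(u)=1+\sum_{j\ge1}C_j(h)u^j. \tag{13}$$

Each $C_j$ is a homogeneous polynomial of degree $j$ in $a,b$ with non-negative coefficients, and $C_2>0$.

Suppose $G(z_c)<\infty$, as will be true in every case below. For real $z>z_c$, differentiation gives $z-C'(G)=-G/G'>0$. Hence $C'(G(z_c))\le z_c$.

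We have $Z_0,Z_2>0$, and also $Z_1>0$ if $\nu=1$. So $|G(z)|<G(z_c)$ whenever $|z|=z_c$ and $z^\nu\ne z_c^\nu$. At such points $|C'(G(z))|<|z|$, and the implicit function theorem continues $G$ analytically. The continuation is jointly analytic in $z$ and complex $h$, because $|C_j(h+h')|\le e^{j|h'|}C_j(h)$.

The transfer theorem [14, Chapter VI] now applies. If the first non-integer power in the Puiseux expansion of $G$ at $z_c$ is $(z-z_c)^{\theta-1}$, then (3) holds with this $\theta$.

## 4 Critical points

Formula (11) treats $a$ and $b$ differently, although $F$ is even in $h$. This strongly constrains the expansion (6).

Put $\omega=\zeta-\zeta_1$ and let $\omega\downarrow0$. By (5), each $x_i$ tends either to $\gamma$ or to a point of the cut plane. By the residue theorem, the sum of the solutions of the second kind is locally analytic in $\omega$ and $h$. Those of the first kind, $x=\gamma+s$ with $|\arg s|<\pi$, satisfy

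$$\omega=ks-b\,\epsilon(s),\qquad k=a+by_1. \tag{14}$$

If $k>0$ there is one such solution,

$$s=\frac\omega k+\frac{b\kappa}{k}\Big(\frac\omega k\Big)^\alpha+\dots$$

If $k<0$ there are two, with $\arg s$ close to $\pm\pi$:

$$s_\pm=-\frac\omega{|k|}-\frac{b\kappa}{|k|}e^{\pm i\pi\alpha}\Big(\frac\omega{|k|}\Big)^\alpha+\dots$$

Both lie in the cut plane because $\sin\pi\alpha<0$. If $k=0$ there are again two, $s_\pm\sim e^{\pm i\pi/\alpha}(\omega/b\kappa)^{1/\alpha}$.

Apart from constant and linear terms, the expansion of $F$ therefore begins with

$$\begin{cases}c\kappa\,k^{-1-\alpha}\,\omega^\alpha,&k>0,\\[2pt] -2\cos(\pi\alpha)\,c\kappa\,|k|^{-1-\alpha}\,\omega^\alpha,&k<0,\\[2pt] (2c/b)\cos(\pi/\alpha)\,(\omega/b\kappa)^{1/\alpha},&k=0.\end{cases} \tag{15}$$

Suppose first that $y_1\ge0$ or $\alpha\ne3/2$. Then the coefficient in (15) never vanishes, so $\zeta_1=a\gamma+by_0$ is the largest singularity of $F$ for every $h$. Evenness in $h$ forces $y_0=\gamma$. There are two subcases.

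If $y_1\ge0$, evenness of (15) gives $y_1=1$. By (14), $F$ equals $c\,\epsilon(s)/(a+b)$ plus a function analytic in $\omega$. So $\epsilon(s(h))-\epsilon(s(-h))$ must be analytic in $\omega$. On the other hand, (14) shows that this difference is asymptotic to

$$\alpha\kappa^2\,\frac{b-a}{a+b}\Big(\frac{\omega}{a+b}\Big)^{2\alpha-1}.$$

Hence $2\alpha-1$ is an integer, and $\alpha=3/2$.

If $y_1<0$ and $\alpha\ne3/2$, the exponent $1/\alpha$ occurs at exactly one value of $h$, which must be zero. Thus $y_1=-1$ and $k(-h)=-k(h)$. Comparing the first two lines of (15) gives $-2\cos\pi\alpha=1$, so $\alpha=4/3$.

The remaining case is $y_1<0$ and $\alpha=3/2$. For large $h$ we have $k(h)>0>k(-h)$. Then $F$ has a nonzero $\omega^{3/2}$ term at $\zeta_1(h)$. It has no such term at $\zeta_1(-h)$, and it is analytic to the right of that point. Hence $\zeta_1(h)<\zeta_1(-h)$, which means $y_0>\gamma$.

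Every critical model is thus of one of three types:

$$\begin{array}{llll}\text{disordered:}&\alpha=3/2,&y_0=\gamma,&y_1=1,\\ \text{Ising:}&\alpha=4/3,&y_0=\gamma,&y_1=-1,\\ \text{ordered:}&\alpha=3/2,&y_0>\gamma,&y_1<0.\end{array} \tag{16}$$

We take (16) as the definition of these names. In the cubic and quartic models they are the high-temperature branch, the transition point and the low-temperature branch of the critical line of [3].

## 5 Boundary magnetization: disordered and Ising types

For these two types the coefficient in (15) is nonzero. If $k\ne0$, then (11) gives

$$z-z(\zeta_1)=z'(\zeta_1)\,\omega-\kappa|k|^{-1-\alpha}\omega^\alpha+\dots,\qquad z'(\zeta_1)\ge1.$$

If $k=0$, which happens only at the Ising point with $h=0$, it gives $z-z(\zeta_1)\sim\sqrt2\,(\omega/\kappa)^{3/4}$. In both cases $G=c(\zeta-z)$ has a singularity of exponent $\alpha$ at $z(\zeta_1)$. So (12) is an equality, and $\theta=1+\alpha$ for all $h$.

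Let $\Sigma(h)$ be the sum of the solutions of $\varphi(x)=\zeta_1$ in the cut plane. For the disordered type there are always $d-1$ of them, and

$$z_c(h)=b\gamma+a\big(\sigma-\Sigma(h)\big) \tag{17}$$

is analytic for all real $h$.

At the Ising point take $h\le0$. There are then $d-2$ solutions, and $z_c(h)$ equals

$$z_-(h)=(b-a)\gamma+a\big(\sigma-\Sigma(h)\big). \tag{18}$$

These $d-2$ solutions stay away from the cut near $h=0$. So $z_-$ continues analytically to a complex neighborhood of $0$, and we keep the same name for the continuation.

For small $h>0$ we have $k=a-b>0$, and only one $x_i$ ends at $\gamma$. Besides the $d-2$ solutions just described, there is one at $\gamma+s_*$, where $ks_*=b\epsilon(s_*)$. Hence $z_c(h)=z_-(h)-as_*$. By evenness we also have $z_c(h)=z_-(-h)$, so

$$z_-(h)-z_-(-h)=as_*\sim(2h/\kappa)^3. \tag{19}$$

The analytic function $z_-$ therefore has no linear term, and its cubic coefficient is $4/\kappa^3$. Since $z_c(h)=z_-(-|h|)$, we conclude that

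$$f(h)=f(0)+\frac\chi2h^2-\frac{4}{\kappa^3z_*}|h|^3+O(h^4),\qquad\chi=\frac{z_-''(0)}{z_*}<\infty. \tag{20}$$

For every choice of weights at the Ising point, the susceptibility is thus finite and continuous, and its derivative jumps at $h=0$.

For triangulations $\Sigma=0$, and $z_-'(0)=0$ gives $g_3\gamma=(1+3c)/2$. Hence

$$g_3z_c=\tfrac12(1+3c)e^{|h|}+\tfrac12(1-3c)e^{-|h|}+ce^{-3|h|}.$$

At the critical value $c=1/(1+2\sqrt7)$, this reproduces $q_c(h)$ and $\chi=(1+2\sqrt7)/3$ of [4].

For quadrangulations with $c\le1/4$, the critical line is $g_4=\frac1{12}-\frac29c^2$. On it the spectral curve is [3, 12]

$$x(p)=\sqrt{\frac{c}{3g_4}}\Big(p+\frac1{2cp}-\frac1{3p^3}\Big),\qquad Y=x(1/p).$$

The model is ordered for $c<1/4$ and of Ising type at $c=1/4$. In the latter case $\sigma=0$ and $\Sigma=x(p)$, where $p^2(p+3)=e^{2h}(3p+1)$ and $p=-2-\sqrt3$ at $h=0$. Differentiating (18) twice gives $\chi=(114+10\sqrt3)/69$. So the value of $\chi$ depends on the lattice, as expected in [4].

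## 6 Continuum limit and crossover function

### 6.1 The amplitude in a scaled field

We stay at the Ising point. We first continue $G$ past its circle of convergence, uniformly for small complex $h$.

Put $s=u^3$ and $\omega=b\kappa\xi^4$. Equation (14) becomes

$$u^4\big(1+o(1)\big)-\eta_hu^3+\xi^4=0,\qquad\eta_h=(e^{2h}-1)/\kappa, \tag{21}$$

where $o(1)$ is a Puiseux series in $u$ that does not depend on $h$.

Consider the region $C|h|<|\xi|<r$, $|\arg\xi|<\pi/3$, with $C$ large and $r$ small. By Rouché's theorem, (21) has two simple roots $u_\pm$ there, with $u_\pm/\xi$ as close as we wish to $e^{\pm i\pi/4}$. For real $h$ and $\xi$ the points $\gamma+u_\pm^3$ lie in the cut plane. Together with the $d-2$ distant solutions they exhaust the $x_i$, so (11) reads

$$z=z_-(h)-a(u_+^3+u_-^3)+O(\xi^4),\qquad G=c(\zeta_1-z)+cb\kappa\,\xi^4. \tag{22}$$

The error term is analytic in $\xi^4$ and $h$.

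The ratio $(z-z_-)/\xi^3$ is uniformly close to $\sqrt2$. A second use of Rouché's theorem inverts $z(\xi)$ on a region

$$C'|h|^3<|z-z_-(h)|<r',\qquad|\arg(z-z_-(h))|<3\pi/4,$$

with $\xi^4=O(|z-z_-|^{4/3})$. Formula (22) agrees with $G$ for real $h$ and real $z$ near $z_*+r'/2$. By the identity theorem it continues $G$ to the whole region, also for complex $h$.

Now let $\eta$ range over a compact subset of $\mathbb C$, and set

$$h=\tfrac12\kappa\eta\delta,\qquad\delta=(z_*/\ell)^{1/3}.$$

We deform the contour in $Z_\ell=\frac1{2\pi i}\oint z^\ell G\,dz$. Near $z_-(h)$ it consists of two rays at angles $\pm2\pi/3$, joined on the right by an arc whose radius is a large fixed multiple of $\delta^3$. If $\nu=2$, a mirror image near $-z_-(h)$ contributes equally.

By Section 3.2, the rest of the contour can be placed in a fixed disk of radius smaller than $z_*$, so its relative contribution is exponentially small. The same holds for the term $c(\zeta_1-z)$, which contributes only at the ends of the rays.

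Write $z=z_-+\delta^3\hat z$, $u_\pm=\delta\hat u_\pm$ and $\xi^4=\delta^4\hat\omega$. On the rays $(z/z_-)^\ell$ decays exponentially in $|\hat z|$, uniformly in $\ell$, while $\hat\omega=O(|\hat z|^{4/3})$. Dominated convergence gives

$$Z_\ell=\nu c\kappa\,\delta^7z_-(h)^\ell\Big[\frac1{2\pi i}\int e^{\hat z}\,\hat\omega\,d\hat z+o(1)\Big].$$

In the limit, $\hat u_\pm$ are roots of $u^4-\eta u^3+\hat\omega$, and $\hat z=-\hat u_+^3-\hat u_-^3$.

This limiting curve is rational. Factor the quartic into two quadratics, the first having roots $\hat u_\pm$, and write $\hat u_++\hat u_-=(v+\eta)/2$. Matching coefficients gives $\hat u_+\hat u_-=(v+\eta)^2(v-\eta)/8v$, and then

$$\hat z+\frac{\eta^3}2=\frac{v^4-6\eta^2v^2-3\eta^4}{16v},\qquad\hat\omega=\frac{(v^2-\eta^2)^3}{64v^2},\qquad\frac{d\hat\omega}{d\hat z}=\frac v3+\frac{\eta^2}{6v}. \tag{23}$$

By (19) we have $z_-(h)^\ell=z_*^\ell\exp(\chi\ell h^2/2+\eta^3/2+o(1))$. Integrating by parts twice, we arrive at

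$$Z_\ell(h)=\nu c\kappa\,z_*^{\ell+7/3}\,\ell^{-7/3}\,e^{\chi\ell h^2/2}\big[\Psi(\eta)+o(1)\big],\qquad\eta=\frac{2h}\kappa\Big(\frac\ell{z_*}\Big)^{1/3}, \tag{24}$$

uniformly for bounded complex $\eta$, where

$$\Psi(\eta)=\frac1{6\pi i}\int_{\infty e^{-i\pi/3}}^{\infty e^{i\pi/3}}\Big(1-\frac{\eta^2}{2v^2}\Big)\exp\Big(\frac{v^4-6\eta^2v^2-3\eta^4}{16v}\Big)dv. \tag{25}$$

The path passes to the right of $v=0$. The function $\Psi$ is entire, even and independent of the weights, and $\Psi(0)=2^{4/3}/(9\,\Gamma(2/3))$.

Let $M$ be the total boundary spin at zero field. Taking $h=t/\sqrt\ell$ in (24) shows that $M/\sqrt\ell$ becomes Gaussian with variance $\chi$. Uniformity in complex $\eta$ lets us differentiate (24), which gives ${\rm Var}\,M=\chi\ell+O(\ell^{2/3})$. So $\chi$ is also the limit of the finite-size susceptibilities. Griffiths' first inequality gives ${\rm Var}\,M\ge\ell$, and hence $\chi\ge1$.

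### 6.2 Monotonicity along the flow

For real $\eta$, equations (20) and (24) show that $\ell^{7/3}e^{-\ell f(h)}Z_\ell(h)$ tends to a constant times $e^{|\eta|^3/2}\Psi(\eta)$. We now show that this function is monotonic in $|\eta|$.

Take $\eta>0$ and put $v=\eta w$. The exponent in (25) becomes $-\eta^3(\frac12+t)$, where $t=-(w-1)^3(w+3)/16w$. Move the path onto the curve through $w=1$ on which $t\ge0$, and integrate by parts:

$$e^{\eta^3/2}\Psi(\eta)=\frac1\pi\int_0^\infty e^{-s}s^{1/3}J(s/\eta^3)\,ds,\qquad J(t)=t^{-1/3}\,{\rm Im}\Big(\frac w3+\frac1{6w}\Big). \tag{26}$$

Here $w$ lies on the upper half of the curve, which we parametrize by $\rho=|w|^2\ge1$. The condition ${\rm Im}\,t=0$ gives

$${\rm Im}\,w=\frac{\sqrt3\,(\rho-1)}{2\sqrt\rho},\qquad16t+8=T:=\frac{(\rho^2+3)\sqrt{\rho^2+6\rho-3}}{\rho^{3/2}}.$$

One checks that $T^2-64=(\rho-1)^3(\rho+3)^3/\rho^3$. So $t$ increases with $\rho$, and

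$$J^3={\rm const}\cdot\frac{(2\rho-1)^3(T+8)}{\rho^{3/2}(\rho+3)^3}.$$

Differentiating,

$$\frac{d\log J}{d\rho}=\frac1{\rho(2\rho-1)}+\frac{2-4(\rho+6-3/\rho)^{-1/2}}{(\rho-1)(\rho+3)}>0.$$

The fraction in $J^3$ rises from $1/4$ at $\rho=1$ to $8$ at $\rho=\infty$. By (26), the ratio $e^{|\eta|^3/2}\Psi(\eta)/\Psi(0)$ therefore decreases strictly from $1$ to $2^{-5/3}$ as $|\eta|$ goes from $0$ to $\infty$.

## 7 Boundary magnetization in the ordered phase

Write $y_0=R>\gamma$ and $y_1=-\lambda<0$. For $k=a-\lambda b<0$ the term (15) vanishes, and we must follow one of the $x_i$ onto a second sheet.

### 7.1 The second sheet

We first show that $H(x,y)=\sum_{i,j}\langle U^iV^j\rangle x^{-i-1}y^{-j-1}$ converges for all $x,y>\gamma$. For large arguments,

$$1-\frac{H(x,y)}c=\frac{\Pi_0(x,y)}{y-Y(x)}. \tag{27}$$

By polynomial division in (10), the coefficients of $\Pi_0$ are polynomials in $y$ and $Y(y)$. The same is then true of the coefficients of $H$ as a series in $1/x$, so these converge for $y>\gamma$.

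By concavity, $Y'<0$ on $(\gamma,\infty)$. In particular $Y'(R)\ne0$, so $Y\circ Y$ is singular at $\gamma$ and is not the identity. From $E(x,Y(x))=0$ it follows that $\Pi_0(x,Y(x))=0$ whenever $Y(x)>\gamma$. For fixed $y>\gamma$, the right side of (27) thus has no pole at real $x>\gamma$. Pringsheim's theorem gives the claimed convergence.

The function $\Pi_0$ is analytic at $(\gamma,R)$ and vanishes on the branch $y=Y(x)$. Let $Y_1=Y,Y_2,\dots,Y_n$ be the Puiseux conjugates of this branch, where $n\ge2$. Weierstrass division gives

$$1-H/c=\Theta(x,y)\prod_{j=2}^n\big(y-Y_j(x)\big)$$

with $\Theta$ analytic. Hence $H(\gamma,R)=c$. Since $\partial_yH(\gamma,R)<0$, we must have $n=2$ and $\Theta(\gamma,R)\ne0$. So $Y$ is analytic in $\sqrt{x-\gamma}$, and its second branch is the level curve $H=c$.

By symmetry $H(R,\gamma)=c$. The equation $H(x,\psi(x))=c$ therefore defines a decreasing involution $\psi$ of $[\gamma,R]$, analytic in the interior. Every monomial of $H$ has a positive definite Hessian, so $\psi''>0$. Near $\gamma$,

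$$\psi(\gamma+r)=R-\lambda r+\kappa r^{3/2}+O(r^2). \tag{28}$$

Since $\psi'(R)=-1/\lambda$, convexity gives $\lambda>1$.

### 7.2 A variational formula

Put $\beta=a+b/c$ and write

$$\varphi(x)-\zeta=\beta x\big(1-\mu(x)\big),\qquad\mu(x)=\frac{\zeta+\frac bc\big(P(x)+W(x)\big)}{\beta x}. \tag{29}$$

For $0<\zeta<\zeta_1$ the Laurent series $\mu$ has non-negative coefficients and $\mu(\gamma)<1$. By the argument principle, $\varphi-\zeta$ has exactly $d-1$ zeros in $|x|>\gamma$. Integrating $x\,d\log(1-\mu)$ around this region shows that their sum is $\sigma-L(\zeta)$, where

$$L(\zeta)=\sum_{n\ge1}\frac1n[x^{-1}]\mu^n,\qquad L'(\zeta)=\frac1\beta\sum_{n\ge0}[x^0]\mu^n. \tag{30}$$

Here $[x^j]$ extracts a coefficient. In this range $L$ is analytic in $\zeta$ and $h$, with $L'>0$ and $L''\ge0$.

Suppose $k<0$, that is, $h<\frac12\log\lambda$. In the variable $\sqrt s$, equation (14) has two small roots whose symmetric functions are analytic at $\omega=0$. So $F$ and $G$ continue through $\zeta=\zeta_1$.

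Just below $\zeta_1$, one of these two roots lies in the cut plane. Together with the $d-2$ distant solutions, it makes up the $d-1$ zeros summed in (30). The other lies on the second sheet, at a point $x=\psi(y)$ with $ax+by=\zeta$. Equation (11) becomes

$$\zeta_h(y)=a\psi(y)+by,\qquad z_h(y)=by+aL(\zeta_h(y)),\qquad G=c(\zeta_h-z_h). \tag{31}$$

This holds on $I_h=\{y\in(\gamma,R):\zeta_h(y)<\zeta_1\}$, which is an interval with right endpoint $R$.

On $I_h$ we have $z_h''=aL''\zeta_h'^2+a^2L'\psi''>0$. As $y$ decreases from $R$, the function $G$ stays analytic as long as $z_h'>0$. Hence $z_c\le\inf_{I_h}z_h$.

For $h\le0$ we have $\zeta_h(\gamma)\le\zeta_h(R)=\zeta_1$, so $I_h=(\gamma,R)$ by convexity. The slope at the left end is

$$D(h)=z_h'(\gamma)=b-a(a\lambda-b)\,L'(aR+b\gamma). \tag{32}$$

If $D<0$, then $z_h$ has a nondegenerate interior minimum. At that point $\zeta_h'=-b/(aL')\ne0$, so $G$ has a square-root singularity and $\theta=3/2$.

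If $D\ge0$ and $h<0$, put $y=\gamma+r$. By (28),

$$\zeta_h-\zeta_h(\gamma)=(b-a\lambda)r+a\kappa r^{3/2}+\dots,\qquad z_h-z_h(\gamma)=Dr+a^2\kappa L'r^{3/2}+\dots$$

For $D>0$, eliminating $r$ shows that $G$ contains the term $c\kappa D^{-5/2}(z-z_h(\gamma))^{3/2}$, so $\theta=5/2$. For $D=0$, equation (32) forces $b\ne a\lambda$. Then $G$ has exponent $2/3$, so $\theta=5/3$.

In each case the minimum is a singular point of $G$. The only case left over, $h=0$ with $D(0)\ge0$, is treated below with the same conclusion. Therefore

$$z_c(h)=\min_{\gamma\le y\le R}\Big[by+aL\big(a\psi(y)+by\big)\Big],\qquad h\le0. \tag{33}$$

The minimizer is unique, so $f$ is differentiable for $h\ne0$.

### 7.3 Weak fields

The sign of $D(0)$ is decided by a random walk, similar to those attached to Boltzmann maps in [15].

At $h=0$ and $\zeta=\zeta_1$ we have $\mu(\gamma)=1$. So the numbers $\gamma^j[x^j]\mu$ are the step probabilities of a walk on $\mathbb Z$ started at $0$. Its largest step is $d-1$, and the step $-1$ has positive probability. By (29) its mean step is $m=(\lambda-1)/\beta>0$.

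Let $\mathcal N$ be the expected number of visits to the origin, including the initial one. Equations (30) and (32) give $D(0)=1-m\mathcal N$.

If $\pi_n$ is the probability of ever visiting $n$, then the expected number of visits to $n$ is $\pi_n\mathcal N$. By the renewal theorem [16, Section XI.9], this tends to $1/m$ as $n\to+\infty$. Thus

$$D(0)=1-\frac1{\lim_{n\to+\infty}\pi_n}. \tag{34}$$

If $d=2$ the walk cannot skip a site on its way up, so $\pi_n=1$ and $D(0)=0$.

If $d\ge3$, wait until the walk first enters $[n-d+1,n-1]$, which it must do before reaching a large $n$. From there, at most three steps of size $-1$ or $d-1$ carry it past $n$ without touching $n$. With a fixed positive probability it then never goes lower. Hence $\lim\pi_n<1$ and $D(0)<0$.

Consider first $d\ge3$. The interior minimum of $z_0(y)$ is nondegenerate and persists for small $h$ of either sign, so $f$ is analytic at $0$. The function $D$ is analytic for $h<0$ and negative near $0$. By (32) it is positive for $h\le-\frac12\log\lambda$. It therefore has finitely many zeros and changes sign at least once.

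Let $-h_c$ be the zero closest to the origin. For $|h|<h_c$ the free energy is analytic and $\theta=3/2$. At $|h|=h_c$ we have $\theta=5/3$, and for $|h|\ge\frac12\log\lambda$ we have $\theta=5/2$. At any sign change of $D$, the function $z_c$ equals the analytic function $z_h(\gamma)$ on one side and is strictly smaller on the other. So $f$ is not analytic there.

Now let $d=2$. Then $L=\sigma-x_1$, where $x_1=\gamma+s$ is the solution of $\varphi=\zeta$ with $s>0$. Concavity of $\varphi$ gives $L'=-1/\varphi'(x_1)\le1/(\lambda b-a)$. For $h<0$ and $a\lambda>b$ it follows that

$$D\ge\frac{\lambda(b^2-a^2)}{\lambda b-a}>0.$$

For $a\lambda\le b$, positivity is immediate from (32). Hence $f$ is analytic and $\theta=5/2$ for all $h\ne0$.

For small $h$ and $r$, with $y=\gamma+r$ in the closure of $I_h$, the equation $\varphi(\gamma+s)=\zeta_h(y)$ reads

$$s=r-Bh-\frac{\kappa\,(s^{3/2}+r^{3/2})}{\lambda-1}+O(h^2+r^2),\qquad B=\frac{2(R-\gamma)}{\lambda-1}.$$

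Substituting into (31) gives, for some constant $B'$,

$$z_h(y)=z_0(\gamma)+B'h+\frac{\kappa\,(s^{3/2}+r^{3/2})}{\lambda-1}+O(h^2+r^2). \tag{35}$$

At $h=0$ this varies as $r^{3/2}$, while $\zeta_0$ varies linearly in $r$. So $z_*=z_0(\gamma)$ and $\theta=5/3$, the known exponent of the dense $O(1)$ model [7].

Next take $r=2B|h|$, which is allowed for both signs of $h$. Convexity and evenness give $z_*\le z_c(h)$, while (35) gives $z_c(h)\le z_*+B'h+O(|h|^{3/2})$. Hence $B'=0$. Finally, taking $r=0$ and $h<0$, we obtain

$$f(h)=f(0)+\frac{\kappa B^{3/2}}{(\lambda-1)z_*}\,|h|^{3/2}+O(h^2). \tag{36}$$

For every $d$, the convex function $f$ is thus differentiable on the whole real line. The boundary magnetization is continuous and vanishes at $h=0$.

## 8 Discussion

### 8.1 Renormalization group flow

The scaling variable in (24) is $h\ell^{1/3}$. This agrees with the KPZ relation [17], which assigns the dimension $2/3$ to a boundary operator of flat dimension $1/2$. The discontinuity at $h=0$ found in [4] arises because any fixed nonzero field corresponds to $|\eta|=\infty$. In the variable $\eta$ the amplitude is an entire function.

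The limiting ratio in Section 6.2 factors as $2^{-5/3}=(\sqrt2)^{-7/3}\cdot2^{-1/2}$. The first factor matches the jump by $\sqrt2$ in the unit of length found in [4]. The second is the ratio of the fixed and free disk partition functions [5], which equals the ratio of the Affleck–Ludwig degeneracies [18]. The monotonicity proved in Section 6.2 is analogous to their $g$-theorem, although our function includes the change in the unit of length.

### 8.2 The effects of gravity

On a flat lattice the boundary is spontaneously magnetized below the critical temperature [1]. Section 7 shows that this does not happen in the ensemble (2). A natural interpretation is that the boundary pinches the disk into many pieces, each of which chooses its own sign. This fits the exponent $\theta=3/2$, which is that of plane trees.

The ordered phase is also sensitive to the lattice in a way that the Ising point is not. Equation (34) shows that triangulations sit exactly at the threshold $D(0)=0$. Any admixture of larger polygons opens an interval of fields with $\theta=3/2$.

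We have not shown that $D$ has only one zero when $d\ge3$, so we cannot exclude further transitions between $h_c$ and $\frac12\log\lambda$. Our results also have the area summed over. The crossover at fixed area, and that of the bulk magnetization, are not treated here.

## References

1. B. M. McCoy and T. T. Wu, *Phys. Rev.* **162** (1967) 436.
2. R. Chatterjee, *Exact partition function and boundary state of critical Ising model with boundary magnetic field*, hep-th/9412169.
3. V. A. Kazakov, *Phys. Lett.* **A119** (1986) 140; D. V. Boulatov and V. A. Kazakov, *Phys. Lett.* **B186** (1987) 379.
4. S. M. Carroll, M. E. Ortiz and W. Taylor, *Boundary fields and renormalization group flow in the two-matrix model*, hep-th/9711008; see also hep-th/9605169.
5. M. R. Atkin and J. F. Wheater, *The spectrum of FZZT branes beyond the planar limit*, arXiv:1011.5989.
6. M. R. Atkin and S. Zohren, *FZZT brane relations in the presence of boundary magnetic fields*, arXiv:1204.4482.
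7. I. Kostov, *Mod. Phys. Lett.* **A4** (1989) 217; I. Kostov and M. Staudacher, *Nucl. Phys.* **B384** (1992) 459.
8. J.-E. Bourgine, K. Hosomichi and I. Kostov, *Boundary transitions of the O(n) model on a dynamical lattice*, arXiv:0910.1581.
9. L. Chen and J. Turunen, arXiv:1806.06668 and arXiv:2003.09343.
10. V. Baillard, A. Carrance and B. Eynard, arXiv:2603.28571; J. Bouttier, B. Eynard and T. Lejeune, arXiv:2608.19947.
11. G. Borot, J. Bouttier and E. Guitter, *More on the O(n) model on random maps via nested loops: loops with bending energy*, arXiv:1202.5521.
12. B. Eynard, *Counting Surfaces* (Birkhäuser, 2016), Chapter 8.
13. E. Brézin, C. Itzykson, G. Parisi and J.-B. Zuber, *Commun. Math. Phys.* **59** (1978) 35.
14. P. Flajolet and R. Sedgewick, *Analytic Combinatorics* (Cambridge University Press, 2009).
15. T. Budd, *The peeling process of infinite Boltzmann planar maps*, arXiv:1506.01590.
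16. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971).
17. V. G. Knizhnik, A. M. Polyakov and A. B. Zamolodchikov, *Mod. Phys. Lett.* **A3** (1988) 819.
18. I. Affleck and A. W. W. Ludwig, *Phys. Rev. Lett.* **67** (1991) 161.
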